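\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\C{{\bf C}}
\def\PP{{\bf P}}
\def\l{\lambda}
\def\T{{\cal T}}
\def\OO{{\cal O}}
\def\Wr{\mathop{\rm Wr}\nolimits}
\def\head#1{\vskip.2in\noindent{\em #1}}

\title{PolyKdV: Lattice KdV on Arbitrary Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zero curvature equations of lattice KdV are solved on any subdivision of a disc into polygons, for all values of the edge parameters. The irreducible components of the solution set are smooth and rational, and correspond to the systems of characteristic curves that visit no plaquette twice. On a single $2n$-gon every component has dimension $n+1$, which proves Schiff's octaKdV hypothesis. The number of components is a product of Catalan numbers. When opposite sides are paired, with distinct parameters, the solution set is irreducible and its degree is an Euler zigzag number: $2,5,16,61,\ldots$ for $4,6,8,10,\ldots$ sides.
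\end{abstract}

Schiff \cite{S} carried the lattice KdV equation \cite{NC} over to the hexagonal lattice by requiring its Lax matrices to have zero curvature round each hexagon. Using computer algebra, he found that the solutions of this ``hexaKdV'' system on one plaquette fall into two pieces, of dimensions 4 and 3. He hypothesized that the system on an octagon has a 5 dimensional solution set, and asked about plaquettes with $2n$ sides. This letter determines the solution set for every $n$, for all parameter values, and on a whole patch of plaquettes of arbitrary shapes.

Generic solutions are by now well understood, through multidimensional consistency \cite{BS,ABS}. Adler and Veselov \cite{AV} treated graphs with quadrilateral faces on which crossing strips carry different parameters. They showed that generic data on a path meeting each strip once extend to a unique nonsingular solution. Applied to a $2n$-gon tiled by quadrilaterals, this gives an $(n+1)$-parameter family of solutions, but does not say whether there are others. The revised version of \cite{AV} calls for an algebro-geometric treatment of general solutions, and van der Kamp \cite{K} discusses singular solutions and graphs with no suitable path. Systems of rank two in six variables, related to the other equations of \cite{ABS}, appear in \cite{BPS} and, on the hexagonal lattice, in \cite{Ke,GKV}. Here only KdV is considered. In return, all finite-valued solutions are described, with no genericity assumption and no need for a Cauchy path.

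We use the Lax matrix in the form
\begin{equation}
L(u,u';a)=\begin{pmatrix}-u'&1\\ \l-a-uu'&u\end{pmatrix}
=G(u)\begin{pmatrix}0&1\\ \l-a&0\end{pmatrix}G(-u'),\qquad
G(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\label{L}
\end{equation}
It satisfies
\begin{equation}
\det L(u,u';a)=a-\l,\qquad L(u',u;a)L(u,u';a)=(\l-a)I .
\label{inv}
\end{equation}
A {\em patch} $\Gamma$ is a subdivision of a closed disc into finitely many plaquettes, each bounded by a simple closed path of edges. Each edge has a {\em label} $a\in\C$, and a {\em field} assigns a value $u_v\in\C$ to each vertex $v$. The product of the matrices round each plaquette is to be scalar. Its determinant is then a square, so every label must occur an even number of times on every plaquette. We assume this from now on. For a plaquette with values $u_0,u_1,\ldots,u_{2n}=u_0$ and labels $a_1,\ldots,a_{2n}$, the equations are
\begin{equation}
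L(u_{2n-1},u_{2n};a_{2n})\cdots L(u_0,u_1;a_1)=P(\l)I\qquad\hbox{for all }\l,
\label{zc}
\end{equation}
where $P$ is the monic square root of $\prod_j(\l-a_j)$. (The other square root is excluded by (\ref{nf}) below.) Let $V$ be the set of fields satisfying (\ref{zc}) on every plaquette.

On a quadrilateral with labels $a,a',a,a'$ this is lattice KdV, $(u_2-u_0)(u_1-u_3)=a-a'$. To recover the systems of \cite{S}, note that if $\xi'=\xi+1/h$ then
$$
\begin{pmatrix}1-hb'&h\\ h\l+b-b'-hbb'&1+hb\end{pmatrix}
=h\,G(\xi')\,L(b-\xi,b'-\xi';h^{-2})\,G(-\xi).
$$
By (\ref{inv}), equating the two ways round a plaquette is the same as imposing (\ref{zc}). Thus hexaKdV with steps $q,h,k$ is (\ref{zc}) with labels $q^{-2},h^{-2},k^{-2}$ and
\begin{equation}
u=b_{n_1,n_2,n_3}-\frac{n_1}{q}-\frac{n_2}{h}+\frac{n_3}{k}.
\label{ub}
\end{equation}
In the same way, octaKdV is the case $n=4$, $a_{j+4}=a_j$.

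The answer is expressed in terms of curves drawn on $\Gamma$. In each plaquette, pair off sides with equal labels and join their midpoints by chords, in such a way that chords with the same label are disjoint. A choice of such pairings for all the plaquettes is a {\em pattern} $C$. The chords link up into {\em characteristics}, which either are closed or end on the boundary of the disc. Write $|C|$ for the number of characteristics. The pattern is {\em simple} if no characteristic has two chords in one plaquette. The labelling is {\em proper} if no label occurs more than twice on a plaquette. A proper labelling has just one pattern, and that pattern is simple.

\begin{theorem}
Let $\Gamma$ be any labelled patch.

{\rm (i)} Each pattern $C$ determines a smooth, irreducible, rational, closed subvariety $V_C\subset V$ of dimension $|C|+1$. The map $C\mapsto V_C$ is a bijection from the simple patterns to the irreducible components of $V$.

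{\rm (ii)} If the labelling is proper, the equations (\ref{zc}) generate a prime ideal, and at every solution the kernel of their Jacobian has dimension $|C|+1$.

{\rm (iii)} If a tree of edges of $\Gamma$ crosses every characteristic of $C$ exactly once, then restriction to this tree is an isomorphism of $V_C$ onto a Zariski open subset of the space of all fields on the tree.
\end{theorem}

For a single plaquette we can also find the degree. Forget the labels, choose two crossing chords, and replace the diagram by the two diagrams in which these chords are reconnected so as not to cross each other. This lowers the number of crossings. Repeat until none remain, and let $N(C)$ be the number of diagrams obtained, counted with repetitions.

\begin{theorem}
Let $\Gamma$ be a single $2n$-gon, on which the label $a$ occurs $2m_a$ times. Then $V$ has
$$\prod_a\frac1{m_a+1}\binom{2m_a}{m_a}$$
irreducible components, all smooth of dimension $n+1$, and $V_C\subset\C^{2n}$ has degree $N(C)$. If $a_{j+n}=a_j$ and $a_1,\ldots,a_n$ are distinct, then $V$ is irreducible, the equations have Jacobian rank $n-1$ at every solution, and the degree of $V$ is the number of alternating permutations of $n+1$ letters.
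\end{theorem}

The proofs combine two known constructions. One is the description of KdV by subspaces invariant under $z^2$ \cite{SW}; see \cite{S2} for the loop group approach to lattice KdV. The other is the description of two-row Springer fibres by noncrossing matchings \cite{Fu}, in the form given by Fontaine, Kamnitzer and Kuperberg \cite{FKK}, who study maps of tiled discs to buildings. The link established here is that $V$, modulo constants, is a dense open subset of a space of maps from $\Gamma$ to a product of trees.

\head{Fields as chains of modules.}
Fix a vertex $o$. By (\ref{L}), adding a constant to the field conjugates all the Lax matrices by the same matrix. It is therefore enough to study fields with $u_o=0$, and to add one to dimensions at the end.

Put $\l=z^2$ and $H=\C[z]$, which is free of rank 2 over $\C[\l]$. By a {\em module} we mean a $\C[\l]$-submodule $W\subset H$ of finite codimension $d$. Call $W$ {\em regular} if it contains no nonzero polynomial of degree less than $d$. In that case $W$ is complementary to the polynomials of degree less than $d$, so it contains exactly one pair of polynomials of the form
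\begin{equation}
\phi=z^d-c\,z^{d-1}+\cdots,\qquad \psi=z^{d+1}+0\cdot z^d+\cdots .
\label{nf}
\end{equation}
Write $c=c(W)$, with $c(H)=0$. Write $W'\prec_aW$ if $(\l-a)W\subset W'\subset W$ and $\dim W/W'=1$. These $W'$ correspond to the lines in the 2 dimensional space $W/(\l-a)W$.

Let $S$ be a finite labelled tree with root $o$. Let $Y_S$ be the set of families of modules $(W_v)$, indexed by its vertices, such that $W_o=H$ and $W_{v'}\prec_aW_v$ whenever $v'$ is a child of $v$ along an edge labelled $a$. All these modules contain $\Pi H$, where $\Pi$ is a product of high powers of the $\l-a$. Hence $Y_S$ lies in a product of Grassmannians of $H/\Pi H$. Adding the edges one at a time exhibits it as an iterated $\PP^1$-bundle. It is thus smooth, projective, irreducible and rational, with one dimension for each edge. Let $Y_S^\circ$ be the open subset on which every $W_v$ is regular.

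Given a field on $S$, let $M_v$ be the product of the Lax matrices along the path from $o$ to $v$, and put $(\phi_v,\psi_v)^T=M_v(1,z)^T$.

\begin{lemma}
The formula $u_v=c(W_v)$ defines an isomorphism from $Y_S^\circ$ to the space of fields on $S$ with $u_o=0$. Its inverse takes $W_v$ to be the module generated by $\phi_v$ and $\psi_v$.
\end{lemma}

\begin{proof}
Along an edge from $v$ to $v'$,
\begin{equation}
\phi_{v'}=\psi_v-u_{v'}\phi_v,\qquad \psi_{v'}=(\l-a)\phi_v+u_v\phi_{v'} .
\label{rec}
\end{equation}
By induction $(\phi_v,\psi_v)$ has the form (\ref{nf}), with $c=u_v$ and $d$ the distance from $o$ to $v$. The polynomials $\l^i\phi_v$, $\l^i\psi_v$ take each of the degrees $d,d+1,\ldots$ once. They therefore span a regular module $W_v$ with $c(W_v)=u_v$.

By (\ref{rec}), $W_{v'}\prec_aW_v$, and $W_{v'}$ corresponds to the line spanned by $\psi_v-u_{v'}\phi_v$. As $u_{v'}$ runs over $\C$, each line occurs once, except the line spanned by $\phi_v$. That line gives a module of codimension $d+1$ containing a polynomial of degree $d$, which is not regular. So the two maps are mutually inverse. Both are morphisms, because $c$ is a coordinate on the big cell of a Grassmannian and $\phi_v,\psi_v$ are polynomial in the field.
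\end{proof}

Next we separate the labels. Let $\OO_a$ be the ring of rational functions of $\l$ with no pole at $a$. The free $\OO_a$-submodules $\Lambda\subset\C(z)$ of rank 2, up to multiplication by $\C(\l)^*$, are the vertices of a tree $\T_a$, the Bruhat--Tits tree. The neighbours of $\Lambda$ correspond to the lines in $\Lambda/(\l-a)\Lambda$ \cite[II.1.1]{Se}. Write $[W]_a$ for the vertex represented by $\OO_aW$.

A module is the intersection of its localizations $\OO_aW$. So if $[W]_a=[W']_a$ for all $a$, then $W'=rW$, where $r$ is a product of integer powers of factors $\l-a$. Multiplication by $r$ shifts degrees and codimension equally. It also preserves the form (\ref{nf}) and the value of $c$, since $r$ is even in $z$. Consequently,
\begin{equation}
\hbox{\em regularity of $W$, and $c(W)$, depend only on the vertices $[W]_a$.}
\label{cl}
\end{equation}

If $W'\prec_aW$, then $[W']_a$ is a neighbour of $[W]_a$, while $[W']_{a'}=[W]_{a'}$ for $a'\ne a$. Each neighbour arises from exactly one $W'$. Put $f_a(v)=[W_v]_a$. A point of $Y_S$ is then the same as a collection of maps $f_a$ from the vertices of $S$ to $\T_a$, with $f_a(o)=[H]_a$, obeying the rule
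\begin{equation}
\begin{array}{l}
\hbox{\em along an edge labelled $a$, the map $f_a$ moves to a neighbour,}\\
\hbox{\em and the maps $f_{a'}$ with $a'\ne a$ do not move.}
\end{array}
\label{rule}
\end{equation}

\begin{lemma}
Let $S$ be a spanning tree of $\Gamma$. A field with $u_o=0$ lies in $V$ if and only if its maps $f_a$ obey (\ref{rule}) on all the edges of $\Gamma$.
\end{lemma}

\begin{proof}
The disc is simply connected. So, by (\ref{inv}), the field is a solution exactly when every edge $vw$, with label $a$ say, satisfies
\begin{equation}
L(u_v,u_w;a)M_v=rM_w\qquad\hbox{for some } r\in\C(\l)^*.
\label{flat}
\end{equation}
If (\ref{flat}) holds, then $rW_w\prec_aW_v$ by (\ref{rec}), which gives (\ref{rule}).

Conversely, suppose (\ref{rule}) holds on $vw$. Then some $W'\prec_aW_v$ has the same vertices as $W_w$ in all the trees. Hence $W'=rW_w$ as above, and $W'$ is regular with $c(W')=u_w$. By Lemma 1, applied with an extra leaf at $v$, the pair (\ref{nf}) of $W'$ is $L(u_v,u_w;a)M_v(1,z)^T$. It is also $rM_w(1,z)^T$. Since $1$ and $z$ are independent over $\C(\l)$, (\ref{flat}) follows.
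\end{proof}

\head{The components.}
We now prove Theorem 1(i), in four steps. Fix a spanning tree $S$.

{\em Step 1: a projective variety for each pattern.} The characteristics of $C$ with label $a$ are disjoint simple curves, each of which separates the disc. They cut the disc into {\em $a$-regions}, and each plaquette into {\em $a$-pieces}. Every piece contains a vertex. Pieces of a region that meet in different plaquettes share a vertex. The regions are the vertices of a tree $T_a$, with one edge for each of these characteristics. Give its edges the label $a$, and root it at the region containing $o$. Let $\pi_a(v)$ be the region containing $v$.

Let $X_C\subset Y_S$ be the set on which each $f_a$ is constant on the $a$-regions. Every characteristic has vertices on both sides, and so is crossed by $S$. A point of $X_C$ is therefore the same as a collection of root-preserving maps $T_a\to\T_a$ taking edges to edges. In particular, (\ref{rule}) holds on all of $\Gamma$ at such a point.

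This identifies $X_C$, as a set, with $\prod_aY_{T_a}$. If $(U_\rho)$ are the modules attached to the regions $\rho$, the identification is
\begin{equation}
W_v=\bigcap_a\,(\l-a)^{e_a(v)}U_{\pi_a(v)} .
\label{emb}
\end{equation}
Here $2e_a(v)$ is the number of edges labelled $a$ on the path in $S$ from $o$ to $v$, minus the depth of $\pi_a(v)$ in $T_a$. Indeed, the two sides have the same vertex in $\T_a$ and the same colength at $a$, for every $a$. Decompose $H/\Pi H$ by the Chinese remainder theorem. Then (\ref{emb}) is built from multiplications by powers of $\l-a$ and from direct sums, both of which are closed embeddings of Grassmannians. Every $U_\rho$ occurs in some $W_v$. So $X_C$ is a closed subvariety isomorphic to $\prod_aY_{T_a}$, and is smooth, irreducible and rational of dimension $|C|$.

{\em Step 2: $X_C$ meets $Y_S^\circ$.} By irreducibility it suffices to make one given $W_v$ regular. Take a path which has, for each $a$, as many edges labelled $a$ as the depth of $\pi_a(v)$. By Lemma 1, any field on this path gives a chain ending in a regular module $W$. The chain gives a walk in each $\T_a$. Use this walk as the image of the path in $T_a$ from the root to $\pi_a(v)$, and extend to the rest of $T_a$ in any way. At the resulting point $[W_v]_a=[W]_a$ for all $a$, so $W_v$ is regular by (\ref{cl}).

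Define $V_C$ to consist of the fields given by $X_C\cap Y_S^\circ$, plus arbitrary constants. By Lemmas 1 and 2 it is a closed subvariety of $V$, and it is smooth, irreducible and rational of dimension $|C|+1$. It does not depend on $o$ or $S$. For the condition $f_a(v)=f_a(w)$ says only that the product of the Lax matrices from $v$ to $w$ is a scalar times an element of $GL_2(\OO_a)$.

{\em Step 3: the $V_C$ cover $V$.} For a solution, $f_a$ traces a closed walk in $\T_a$ as we go round a plaquette. A closed walk of positive length in a tree has a step that is immediately retraced. Pair these two steps, delete them, and continue. This pairs the sides labelled $a$ by disjoint chords, and paired sides traverse one edge of $\T_a$ in opposite directions. So $f_a$ is constant on the vertices of each piece. Doing this for all plaquettes and labels gives a pattern for which each $f_a$ is constant on regions.

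{\em Step 4: the maximal $V_C$.} Say that $C'$ {\em refines} $C$ if, for every $a$, vertices in the same $a$-region of $C'$ are in the same $a$-region of $C$. The trees $\T_a$ have infinite valence, so $X_C$ has points at which all the maps $T_a\to\T_a$ are injective. Hence $X_C\subset X_{C'}$ if and only if $C'$ refines $C$. By Step 2 this is also the condition for $V_C\subset V_{C'}$.

Suppose $C$ is simple and $C'$ refines it. Consider a plaquette with $m$ chords labelled $a$. Its $m+1$ pieces for $C$ lie in distinct regions, since going from one to another crosses distinct characteristics once each. So the partition of its vertices into pieces for $C'$ refines that for $C$. Both partitions have $m+1$ parts, so they agree. The partition determines the pairing, two sides being paired when they join the same two parts. Thus $C'=C$.

Suppose instead that $C$ is not simple. Then for some plaquette and some $a$, the map from the tree of $a$-pieces to $T_a$ is not injective. A locally injective map of trees is injective, so some piece $R$ is bounded by two chords of the same characteristic $\gamma$. Orient $\gamma$ with the region of $R$ on its left. The two chords then run $p_1\to p_2$ and $p_3\to p_4$, with $p_1,p_2,p_3,p_4$ in cyclic order. Replace them by $p_1\to p_4$ and $p_3\to p_2$, drawn inside $R$, to get a pattern $C'$. This splits $R$, and merges the two pieces on the far sides of the old chords, which were already in one region. So $C'$ refines $C$. The reconnection respects the orientation, and therefore cuts $\gamma$ into two characteristics. Hence $V_{C'}$ contains $V_C$ and has larger dimension. This proves (i).

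\head{The rank of the system and the Cauchy problem.}
For (ii), let $u+\epsilon\dot u$ satisfy (\ref{zc}) modulo $\epsilon^2$, with $u_o=\dot u_o=0$. List the vertices of $S$ with parents before children. Call $v\ne o$ {\em new} if it is the first vertex of its $a$-region, where $a$ labels the edge from its parent. There are at most $|C|$ new vertices, since the total number of non-root regions is $|C|$. We claim that if $\dot u$ vanishes at the new vertices, then $\dot u=0$.

If not, let $v$ be the first vertex with $\dot u_v\ne0$. Let $v^-$ be its parent, $a$ the label of $v^-v$, and $w$ an earlier vertex in the $a$-region of $v$. As the labelling is proper, the vertices of each $a$-piece are connected by edges not labelled $a$. So $w$ is joined to $v$ by a path of such edges. Let $K+\epsilon\dot K$ be the product of the Lax matrices along it; note that $K\in GL_2(\OO_a)$. We have $\dot M_w=0$, so (\ref{inv}) and (\ref{zc}) give
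$$M_v+\epsilon\dot M_v=r\,(K+\epsilon\dot K)M_w,\qquad r\in\C(\l)^*.$$
Therefore $\dot M_v=\dot KK^{-1}M_v$, and $\dot\phi_v\in\OO_aW_v$. On the other hand, $\dot\phi_v=-\dot u_v\phi_{v^-}$ by (\ref{rec}). But $\phi_{v^-}\notin\OO_aW_v$, since $\phi_{v^-}$ and $\phi_v$ together generate $W_{v^-}$. This contradiction proves the claim.

Restoring the constant, the tangent space defined by the equations has dimension at most $|C|+1$ at every solution. This is the dimension of the irreducible variety $V=V_C$. So the scheme defined by (\ref{zc}) is smooth and irreducible, and its ideal is prime.

For (iii), call the given tree $S'$, and choose $o\in S'\subset S$. Contracting the edges of $S'$ not labelled $a$ gives a tree which $\pi_a$ maps to $T_a$ bijectively on edges, and hence isomorphically. So the restriction $X_C\to Y_{S'}$ is a bijective morphism of smooth complex varieties, and is an isomorphism. It carries $X_C\cap Y_S^\circ$ onto an open subset of $Y_{S'}^\circ$. Lemma 1 now completes the proof of Theorem 1.

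\head{Explicit solutions.}
The construction gives formulas with one free constant $r_\gamma$ for each characteristic $\gamma$. Fix a vertex $v$. For each label $a$, let $\gamma_1,\ldots,\gamma_{d_a}$ be the characteristics labelled $a$ that separate $o$ from $v$, in order from $o$. Put $d=\sum_ad_a$, and look for a monic polynomial $A(z^2)+zB(z^2)=z^d-c_vz^{d-1}+\cdots$ satisfying the $d$ linear conditions
\begin{equation}
A(\l)+B(\l)\sum_{i=1}^{d_a}r_{\gamma_i}(\l-a)^{i-1}\equiv0\pmod{(\l-a)^{d_a}}\qquad\hbox{for all }a.
\label{pade}
\end{equation}
The congruence for one $a$ defines a module $U_{\pi_a(v)}$. As $r_{\gamma_{d_a}}$ varies, this module runs through all but one of the choices in the corresponding $\PP^1$. So the $r_\gamma$ are coordinates on an open cell of $X_C$. Where the determinants of the systems (\ref{pade}) are all nonzero, $u_v=u_o+c_v$ parametrizes a dense open subset of $V_C$. In particular, for real labels the real solutions are Zariski dense in every component.

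Now take a single plaquette with distinct nonzero labels $p_1^2,\ldots,p_n^2$. Then $X_C=(\PP^1)^n$, and one formula covers every solution. Put $y_i(t)=\alpha_ie^{p_it}+\beta_ie^{-p_it}$, with $(\alpha_i:\beta_i)\in\PP^1$. The modules $U_i\prec_{p_i^2}H$ are the sets $\{f:\ (f(\partial_t)y_i)(0)=0\}$. Let $I_v$ be the set of chords separating $v$ from $o$. The intersection of the $U_i$ with $i\in I_v$ is regular exactly when the Wronskian of these $y_i$ is nonzero at $t=0$, and Cramer's rule then gives
\begin{equation}
u_v=u_o+\partial_t\log\Wr(y_i:\ i\in I_v)\big|_{t=0} .
\label{wr}
\end{equation}
This has the familiar shape of a multisoliton formula. What has been shown is that {\em every solution on the plaquette is given by (\ref{wr}), for exactly one choice of $u_o$ and the $(\alpha_i:\beta_i)$}.

\head{The degree.}
On a single plaquette every pattern is simple and has $n$ characteristics. The noncrossing pairings of $2m$ sides are counted by the Catalan number. So Theorem 1 gives all of Theorem 2 except the degree. To find the degree we let the labels collide, as in the fusion construction for affine Grassmannians \cite{MV}.

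Cut the boundary open at $o$, giving a path $S$ with vertices $0,\ldots,2n$. Regard $X_C$ as a subvariety of $Y_S$ by appending $W_{2n}=PH$. Let ${\cal Y}\to\C$ be the iterated $\PP^1$-bundle whose fibre over $\kappa$ is $Y_S$ for the labels $\kappa^2a_j$. The proof of Lemma 1, with $\kappa$ as a parameter, identifies its regular part with the affine space of pairs $(\kappa,u)$. For $\kappa\ne0$, the substitution $z\to z/\kappa$ carries the fibre over 1 to the fibre over $\kappa$, and multiplies the field by $\kappa$. Let ${\cal X}\subset{\cal Y}$ be the closure of the union of the resulting images of $X_C$. It is irreducible of dimension $n+1$, and is projective and flat over $\C$.

On the fibre of $\cal X$ over 0 we have $W_{2n}=\l^nH$, so $f_0$ is a closed walk. By Step 3, this fibre lies in the union of the varieties $X_\nu$ for the plaquette with all labels 0, where $\nu$ runs over the noncrossing pairings. These all have dimension $n$, so the fibre is a cycle $\sum_\nu\mu_\nu X_\nu$.

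The regular part of $\cal X$ is the closure of $\{(\kappa,\kappa u):u\in V_C,\ u_o=0\}$. This is the cone over the projective closure of $V_C\cap\{u_o=0\}$, which has the same degree as $V_C$. The regular part of $X_\nu$ is nonempty, and is a linear space. Indeed, by (\ref{cl}) the field is constant on each of the $n+1$ pieces of $\nu$, and by dimension there is no other condition apart from $u_o=0$. Intersecting the cone with the hyperplane $\kappa=0$ therefore gives
\begin{equation}
\deg V_C=\sum_\nu\mu_\nu .
\label{deg}
\end{equation}

The multiplicities are fixed by the Chern numbers of the line bundles $\ell_j=W_{j-1}/W_j$ on $\cal Y$. We claim that, for any pattern on the plaquette,
\begin{equation}
\sum_{|J|=n}\Big(\int_{X_C}\prod_{j\in J}c_1(\ell_j)\Big)\prod_{j\in J}\zeta_j
=\Delta_C:=\prod_{{\rm chords}\ i<j}(\zeta_i-\zeta_j),
\label{chern}
\end{equation}
where $J$ runs over subsets of $\{1,\ldots,2n\}$ and the $\zeta_j$ are indeterminates.

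A chord $i<j$ with label $a$ corresponds to an edge $U'\prec_aU$ of $T_a$. By (\ref{emb}), $\ell_i\cong U/U'$ and $\ell_j\cong U'/(\l-a)U$ on $X_C$. These are a quotient and a subbundle of ${\cal E}=U/(\l-a)U$. In K-theory,
$$[{\cal E}]=[H/(\l-a)U]-[H/U]=[H/(\l-a)H],$$
because $(\l-a)H/(\l-a)U\cong H/U$. So the Chern classes of $\cal E$ vanish, which means
$$c_1(\ell_j)=-c_1(\ell_i),\qquad c_1(\ell_i)c_1(\ell_j)=0.$$
Only sets $J$ containing one end of each chord can thus contribute. Each $U/U'$ has degree 1 on the fibres of its own stage of the iterated $\PP^1$-bundle, so the product of their Chern classes has integral 1. This proves (\ref{chern}).

Chern numbers are constant in a flat projective family \cite[Chapter 10]{F}. Hence $\Delta_C=\sum_\nu\mu_\nu\Delta_\nu$. The $\Delta_\nu$ are linearly independent: the lexicographically leading monomial of $\Delta_\nu$ records the smaller ends of the chords, and these determine $\nu$. For $i<j<l<m$,
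$$(\zeta_i-\zeta_l)(\zeta_j-\zeta_m)=(\zeta_i-\zeta_j)(\zeta_l-\zeta_m)+(\zeta_i-\zeta_m)(\zeta_j-\zeta_l).$$
So $\mu_\nu$ is the number of times $\nu$ appears when the crossings of $C$ are resolved, in whatever order. By (\ref{deg}), $\deg V_C=N(C)$.

When opposite sides are paired, all $n$ chords cross each other. Nakamigawa \cite{N} proved that the diagrams obtained in this case, counted with repetitions, are in bijection with the alternating permutations of $n+1$ letters. This completes the proof of Theorem 2.

\head{The continuum limit.}
We digress to a puzzle raised in \cite{S}, where the continuum limit of hexaKdV was found to be consistent only for $q=h$. Let $q,h,k,\delta$ be small and of the same order (allowing $\delta=0$), and consider
$$b=F(\theta+\delta s),\qquad \theta=n_1q+n_2h-n_3k,\qquad s=n_1+n_2+n_3\in\{0,1\},$$
with $F$ smooth. In \cite{S} the field is taken to be a function only of the Cartesian coordinates $x=n_1q-\frac12(n_2h+n_3k)$ and $y=\frac{\sqrt3}2(n_2h-n_3k)$. Substitution shows that
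$$(qk+qh+hk)\,\theta=q(k+h)\,x+\frac{qk+3qh+2kh}{\sqrt3}\,y+qhk\,s .$$
So the solutions of the first order wave equation obtained there correspond to $\delta=-qhk/(qk+qh+hk)$.

Number the values round a hexagon $b_1,\ldots,b_6$ as in \cite{S}, and put $\sigma_j=b_j+b_{j+3}$. The first hexaKdV equation is
$$\frac{\sigma_1-\sigma_2}h+\frac{\sigma_3-\sigma_2}k+\frac{\sigma_3-\sigma_1}q+(b_3-b_1)(b_2-b_6)+(b_5-b_3)(b_4-b_6)=0 .$$
From $b_1$ to $b_4$ the argument of $F$ increases successively by $h+\delta$, $k-\delta$ and $q+\delta$. Expanding about the centre, the three numerators are $F''$ times
$$(h+\delta)(k+q),\qquad (k-\delta)(h-q),\qquad -(q+\delta)(h+k),$$
up to $O(h^4)$. The left side of the equation is therefore
$$\delta\,\frac{(q-h)(k+h)(k+q)}{qhk}\,F''+O(h^2).$$
With the value of $\delta$ above, and $F''\ne0$, this forces $q=h$. With $\delta=0$, which is the limiting form of the solitons of \cite{S}, the obstruction is absent for all $q,h,k$. The condition $q=h$ thus comes from dropping the phase shift between the two sublattices. That shift tends to zero, but no faster than the lattice spacing. This is a statement about Taylor expansions; no convergence theorem is claimed.

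\head{HexaKdV, octaKdV and other lattices.}
For distinct positive $q,h,k$, the solutions of hexaKdV on one plaquette form a single smooth variety, of dimension 4 and degree 5. By (\ref{ub}) and (\ref{wr}), the 3 dimensional piece found in \cite{S}, on which $b_6-b_2+\frac1h-\frac1q=0$, is where the Wronskian of the functions $y_i$ belonging to $h$ and $q$ vanishes. It lies in the closure of the 4 dimensional piece, and is not a separate irreducible component. Separate components appear only when steps coincide: two if exactly two steps are equal, and five for the regular hexagon.

For octaKdV the dimension is 5 for all values of the four steps, as hypothesized. With distinct positive steps the equations have rank 3 at every solution, and the variety is irreducible of degree 16. When steps coincide there are 2, 4, 5 or 14 components.

Theorem 1 also shows when it is correct to count a $2n$-gon as $n-1$ constraints on a whole patch. If there are $2m$ boundary edges, Euler's formula turns this count into a predicted dimension of $m+1$. Every pattern has $m$ characteristics ending on the boundary. So $\dim V_C$ exceeds the prediction by exactly the number of closed characteristics, in agreement with the count of initial values for quad-graphs in \cite{K}. On the hexagonal lattice with distinct $q,h,k$ the characteristics are straight, and every patch has a smooth irreducible solution set of the predicted dimension. If exactly two steps are equal, a closed characteristic can be drawn round any edge of the third kind that does not touch the boundary. If all three are equal, one can be drawn round any interior vertex. Such choices at well separated places are independent. In these cases, therefore, the number of free parameters grows like the area of the patch, even though each hexagon by itself still imposes two constraints.

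Plaquettes with an odd number of sides are ruled out for the matrix (\ref{L}) by its determinant, and need a different spectral problem, such as that of \cite{BHS}. We have not treated those, nor the other equations of \cite{ABS}. For the latter, singular solutions can take finite values \cite{K}, and it remains open which further components they contribute.

\end{document}
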